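# The repeated marking locus is a union of cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Galatius and Payne proved that the repeated marking locus in the tropical moduli space $\Delta_{g,n}$ is contractible. From this they deduced the homotopy type of $\Delta_{1,n}$, the top weight cohomology of $\mathcal M_{1,n}$, and that $\Delta_{g,n}$ is $(n-5g+4)$-connected for $g\ge2$. We give short proofs. The repeated marking locus is covered by cones, all of whose intersections are again cones. Connectivity follows by counting orbits of edges, and the bound improves from $n-5g+4$ to $n$.

## 1. Introduction

Throughout, $g\ge1$ and $2g-2+n>0$. Let $\Delta_{g,n}$ be the moduli space of stable tropical curves of genus $g$ with $n$ markings and total edge length $1$. For $n\ge2$, let $R\subset\Delta_{g,n}$ be the *repeated marking locus*, where some vertex carries at least two markings.

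**Theorem A.** *For $g\ge1$ and $n\ge2$, the locus $R$ is contractible.*

**Theorem B.** *The spaces $\Delta_{1,1}$ and $\Delta_{1,2}$ are contractible. For $n\ge3$, the space $\Delta_{1,n}$ is homotopy equivalent to a wedge of $(n-1)!/2$ spheres of dimension $n-1$.*

**Theorem C.** *For $g\ge2$ and $n\ge0$, the space $\Delta_{g,n}$ is $n$-connected.*

### Previous results

Theorems A and B are Theorems 1.1 and 1.2 of Chan–Galatius–Payne [CGP16]. Their Theorem 1.3 is Theorem C with $n-5g+4$ in place of $n$. The other four theorems in their introduction all rest on Theorem A.

I know of two proofs of Theorem A.

- The proof in [CGP16] filters $R$ by the number of edges in the core of a graph. It constructs one deformation retraction per stage, moving length from the core to certain distinguished bridges. This argument is adapted to weighted markings in [CMPRS].
- The proof in [CGP22] applies a general theory of collapses of symmetric $\Delta$-complexes, which also handles other loci.

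The connectivity bound in [CGP16] is proved by building a special CW structure on $\Delta_{g,n}/R$ from partial barycentric subdivisions, and checking how its cells attach.

Chan proved Theorem C for $g=2$ by a detailed analysis of genus two graphs [Ch, Theorem 1.2]. She also computed that $H_{n+1}(\Delta_{2,n};\mathbb Q)\ne0$ for $4\le n\le8$, so $n$ cannot be replaced by $n+1$ in general. Allcock, Corey and Payne proved that $\Delta_{g,n}$ is simply connected for $g\ge1$ [ACP]. A bound of $n-3$ is attributed to Chan–Galatius–Payne in [Ch] and [KLSY], although the current version of [CGP16] states $n-5g+4$. Theorem C implies both bounds. Reduced *rational* homology is known to vanish below degree $2g-3+n$ [CGP22, Theorem 1.6].

### What is new

1. **A proof of Theorem A with no cores, filtration or collapsing theory.** We cover $R$ by the loci where two given markings coincide, and observe that every intersection of these loci is a cone (§3).
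2. **A proof of connectivity with no special cell structure.** If a graph with distinct markings has an automorphism that moves a vertex, then it has at least $n$ orbits of edges. Each orbit after the first contributes a suspension (§4).
3. **A stronger bound.** To my knowledge, Theorem C is new for $g\ge3$ and $n\ge2$.

The proofs of Theorems A, B and C use only the definition of $\Delta_{g,n}$ and textbook topology [Ha]. Sections 3 and 4 already prove all three topological theorems of [CGP16]. Section 5 gains one last degree in genus two. Section 6 deduces the two remaining theorems in the introduction of [CGP16], on $\mathcal M_{1,n}$, using Deligne's spectral sequence.

Several ingredients come from earlier work. Growing an edge to carry coincident markings, and using markings to control automorphisms, are ideas from [CGP16]. An exercise of Corey and Payne [CP] treats the single example $\Delta_{1,3}$ by covering a subcomplex with three contractible pieces. Replacing weights by loops is a device of Amini and Caporaso [AC]. That loops and parallel edges contribute nothing is known from [CGP22, Theorem 1.1] and [ACP, Proposition 5.1]; we reprove what we need. Suspensions of sphere quotients appear in the examples of [ACP, §3].

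## 2. The space

A *stable weighted graph* is a finite connected graph with weights $w(v)\in\mathbb Z_{\ge0}$ and markings $1,\dots,n$ placed at its vertices, such that $2w(v)+\operatorname{val}(v)\ge3$ for every vertex $v$. The valence counts half-edges and markings. The genus is $b_1+\sum_v w(v)$. Isomorphisms preserve the weights and each marking. Put
$$\sigma(G)=\Big\{\ell\colon E(G)\to\mathbb R_{\ge0}\ :\ \sum_e\ell(e)=1\Big\}.$$

The space $X=\Delta_{g,n}$ is glued from the simplices $\sigma(G)$ of genus $g$. One glues along isomorphisms, and identifies the face $\ell(e)=0$ with $\sigma(G/e)$. Contracting a loop raises the weight of its vertex by one. Contracting any other edge adds the weights of its ends.

These identifications respect barycentric subdivisions, including the ordering of barycentres by the dimension of their faces. So $X$ is a finite CW complex, and the image of any union of faces is a subcomplex. In particular, $X$ is compact Hausdorff.

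A vertex of weight $w$ may be replaced by a vertex of weight $0$ with $w$ loops of length zero. We can therefore dispense with weights. Until §6, a **graph** is a connected marked graph with $b_1=g$ and all valences at least $3$. It satisfies
$$|E|=|V|+g-1.\tag{1}$$

Each point of $X$ has a **normal form**, unique up to isomorphism: a graph $G$ together with an $\ell\in\sigma(G)$ that is positive on every non-loop edge. To put any pair $(G,\ell)$ in normal form, contract non-loop edges of length zero one at a time. The graph with one vertex is called the *rose*.

## 3. Proof of Theorem A

For a partition $\pi$ of $\{1,\dots,n\}$, let $K_\pi\subset X$ be the locus where any two markings in the same block lie at the same vertex. Contraction preserves this condition, so $K_\pi$ is a subcomplex.

**Lemma 1.** *If $\pi$ has a block $B$ with $|B|\ge2$, then $K_\pi$ is a cone.*

*Proof.* Consider curves of genus $g$ marked by the elements outside $B$ and by one new symbol $*$. Let $K'\subset\Delta_{g,n-|B|+1}$ be the locus where each remaining block of $\pi$ lies at a single vertex. It contains the rose, so it is nonempty. Define
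$$\Phi\colon K'\times[0,1]\to K_\pi$$
as follows. At time $t$, multiply all lengths by $1-t$, and replace the marking $*$ by an edge of length $t$ leading to a new vertex that carries $B$.

This rule is continuous on each simplex and commutes with contractions and isomorphisms, so $\Phi$ is continuous. It sends $K'\times\{1\}$ to a single point $p$, the curve in which only the new edge has positive length.

Now take any point of $K_\pi$ in normal form, and let $v$ be the vertex carrying $B$. Since $g\ge1$, there is at least one half-edge at $v$. We find the preimages of this point.

- Suppose $v$ has exactly one half-edge and no markings outside $B$. Then $t\neq0$, since replacing $B$ by $*$ would leave $v$ with valence $2$. So $t$ must be the length of the edge at $v$. If $t=1$, the point is $p$. If $t<1$, the unique preimage is found by replacing this edge and $v$ by $*$, and dividing all lengths by $1-t$.
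- Otherwise $t$ must be $0$. The unique preimage is found by replacing $B$ by $*$, which leaves $v$ with valence at least $3$.

Thus $\Phi$ induces a continuous bijection from the cone on $K'$ to $K_\pi$. Both spaces are compact Hausdorff, so it is a homeomorphism. ∎

*Proof of Theorem A.* Let $K_{ij}$ be the locus where markings $i$ and $j$ lie at the same vertex, so that
$$R=\bigcup_{i<j}K_{ij}.$$
The intersection of one or more of the $K_{ij}$ is $K_\pi$, where $\pi$ is the partition generated by the chosen pairs. By Lemma 1, every such intersection is contractible.

It remains to recall the simplest case of the nerve lemma: *if every intersection of one or more of the subcomplexes $F_1,\dots,F_r$ is contractible, then so is their union.* Indeed, by induction on $r$, both $N=\bigcup_{i<r}F_i$ and $N\cap F_r=\bigcup_{i<r}(F_i\cap F_r)$ are contractible. Collapsing a contractible subcomplex is a homotopy equivalence [Ha, Proposition 0.17], so
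$$N\cup F_r\ \simeq\ (N\cup F_r)/N\ =\ F_r/(N\cap F_r)\ \simeq\ F_r.\qquad∎$$

## 4. Attaching the remaining graphs

For $n\le1$, let $R$ denote the image in $X$ of the simplex of the rose. This is a simplex modulo permutations of its vertices, so it contracts to the barycentre. Thus $R$ is contractible for every $n$.

Call a graph **outer** if it has at least two vertices and its markings lie at distinct vertices. A point lies outside $R$ exactly when the graph of its normal form is outer. For outer $G$, put
$$C_G=\sigma(G)/\operatorname{Aut}G,\qquad L_G=\{\ell\in\sigma(G):\ell\text{ vanishes on some non-loop edge}\}/\operatorname{Aut}G.$$
The space $C_G$ contracts linearly to the barycentre. The space $L_G$ is a nonempty subcomplex of it, in the barycentric cell structure.

By uniqueness of normal forms, $C_G\setminus L_G$ maps bijectively onto the set of points whose normal form has graph $G$. Points in the image of $L_G$ have normal forms with fewer vertices. Hence $X$ is built from $R$ by attaching each $C_G$ along $L_G$, in order of increasing number of vertices.

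Let $c\ge0$. Attaching a contractible complex to a $c$-connected complex along a $(c-1)$-connected subcomplex gives a $c$-connected complex. This follows from the theorems of van Kampen, Mayer–Vietoris and Hurewicz. (As usual, $(-1)$-connected means nonempty.) Therefore:
$$\text{if every }L_G\text{ is }(c-1)\text{-connected, then }X\text{ is }c\text{-connected.}\tag{2}$$

**Lemma 2.** *Let $G$ be an outer graph and let $A=\operatorname{Aut}G$.*

*(a) If $G$ has a loop, then $L_G$ is contractible.*

*(b) Suppose $G$ has no loops and $A$ fixes every vertex. If $G$ has parallel edges, then $L_G$ is contractible. Otherwise $A$ is trivial and $L_G=\partial\sigma(G)$ is a sphere of dimension $|V|+g-3$.*

*(c) If $G$ has no loops and $A$ moves a vertex, then $L_G$ is $(n-1)$-connected.*

*Proof.* (a) Let $b\in\sigma(G)$ give equal length to all loops and length zero to all other edges. The homotopy $(1-t)\ell+tb$ is $A$-equivariant, and a non-loop edge of length zero keeps length zero. So it contracts $L_G$.

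(b) Here $A$ is the product of the symmetric groups of the classes of parallel edges. If all classes are singletons, then $L_G=\partial\sigma(G)$, and (1) gives its dimension.

Otherwise, order each class. Then $C_G$ is identified with the convex set of those $\ell$ that are weakly decreasing along each class. The subset $L_G$ is where the last edge of some class has length zero. Let $e$ be the first edge of a class with at least two members, and let $b$ put all the length on $e$. Since $e$ is not last in its class, $(1-t)\ell+tb$ contracts $L_G$.

(c) There is nothing to prove if $n=0$, so let $n\ge1$. The group $A$ fixes the $n$ marked vertices and moves some other vertex, so it has at least $n+1$ orbits of vertices. The orbits of vertices and edges form a connected multigraph. Hence the number $k$ of edge orbits satisfies
$$k\ge n.$$
Also, $A$ moves some edge, because some edge joins a fixed vertex to a non-fixed one.

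Radial projection from the barycentre identifies $\partial\sigma(G)$ equivariantly with the unit sphere $S(U)$ in
$$U=\Big\{x\in\mathbb R^{E(G)}:\sum_e x_e=0\Big\}.$$
Decompose $U=U^A\oplus U'$ orthogonally. The invariant subspace $U^A$ has dimension $k-1$. So $L_G=S(U)/A$ is the $(k-1)$-fold unreduced suspension of $S(U')/A$.

Since $A$ moves an edge, it acts nontrivially on $U'$. It follows that $S(U')/A$ is nonempty and path connected: either $S(U')$ is itself connected, or it consists of two points that $A$ exchanges. Each suspension raises connectivity by one. Hence $L_G$ is $(k-1)$-connected, and $k\ge n$. ∎

*Proof of Theorem B.* Let $g=1$. Each vertex of an outer graph has at most one marking, hence at least two half-edges. By (1) we have $|E|=|V|$, so each vertex has exactly two half-edges, and then exactly one marking. Thus the outer graphs are the labelled $n$-gons, with $n\ge2$. Contracting an edge of such a graph merges two markings, so
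$$X\simeq X/R=\bigvee_G C_G/L_G .$$

For $n=1$ there are no outer graphs. For $n=2$ there is one, and $C_G/L_G$ is contractible by Lemma 2(b). For $n\ge3$ there are $(n-1)!/2$, and each gives $\sigma(G)/\partial\sigma(G)=S^{n-1}$. ∎

*Proof of Theorem C, except for one degree in genus two.* Let $g\ge2$. By Lemma 2, each $L_G$ is either $(n-1)$-connected or a sphere of dimension $|V|+g-3$. We have $|V|\ge\max(n,2)$. So this dimension is at least $n$, except when $g=2$ and $|V|=n\ge2$, in which case it is $n-1$.

By (2), the space $X$ is $n$-connected if $g\ge3$ or $n\le1$, and it is $(n-1)$-connected otherwise. ∎

In all cases this already improves the bound $n-5g+4$ of [CGP16, Theorem 1.3].

## 5. The last degree in genus two

Let $g=2$ and $n\ge2$. We know that $X$ is $(n-1)$-connected and that $R$ is contractible. By the Hurewicz theorem, it suffices to show that the integral homology group $H_n(X,R)$ vanishes. We use a three-term relation modelled on Arnold's relation [Ar].

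Let $Y$ be obtained from $R$ by attaching those $C_G$ for which $G$ has exactly $n$ vertices. All vertices of these graphs are marked, so each such $L_G$ maps into $R$. Hence
$$H_n(Y,R)=\bigoplus_{|V(G)|=n}H_n(C_G,L_G).$$
Every later $L_G$ is $(n-1)$-connected. So $H_n(X,Y)=0$, and $H_n(Y,R)\to H_n(X,R)$ is onto.

Let $G$ be a loopless outer graph with $n$ vertices. The $n$-simplex $\sigma(G)$ has its boundary in $R$, so it defines a class $[G]\in H_n(X,R)$, up to sign. By parts (a) and (b) of Lemma 2, these classes generate $H_n(X,R)$, and $[G]=0$ if $G$ has parallel edges.

We prove that $[G]=0$ by induction on the length of a shortest cycle $Z$ of $G$. Length $2$ is the case of parallel edges, so assume the length is at least $3$.

Since $G$ is connected of genus $2$, some vertex $v$ of $Z$ meets an edge outside $Z$. Detach the two edges of $Z$ from $v$, attach them to a new unmarked vertex $u$, and join $u$ to $v$. The resulting graph $G'$ has all valences at least $3$, and has no loops or parallel edges. The facets of the $(n+1)$-simplex $\sigma(G')$ are as follows.

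- Contracting an edge not incident to $u$ merges two markings, so that facet maps into $R$.
- Contracting $uv$ gives $G$.
- Contracting either of the other two edges at $u$ gives a loopless outer graph with $n$ vertices and a cycle shorter than $Z$. Call these graphs $G_1$ and $G_2$.

The boundary of $\sigma(G')$ therefore gives the relation
$$[G]=\pm[G_1]\pm[G_2].$$
The right side vanishes by induction. This completes the proof of Theorem C. ∎

## 6. The top weight cohomology of $\mathcal M_{1,n}$

For completeness, we deduce Theorems 1.4 and 1.9 of [CGP16]. The deduction follows theirs, except that the Leray edge map replaces the calculation with logarithmic forms and residues. All coefficients are rational.

For $n\ge3$, a labelled $n$-gon $G$ is the dual graph of a cycle of $n$ rational curves. This curve has no nontrivial automorphisms. Near it, $\overline{\mathcal M}_{1,n}$ has coordinates $z_1,\dots,z_n$ in which the boundary is $z_1\cdots z_n=0$. Let $\mathfrak t_G\in H_n(\mathcal M_{1,n})$ be the class of the small torus $|z_1|=\dots=|z_n|=\epsilon$.

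**Corollary D.** *The group $\operatorname{Gr}^W_{2n}H^i(\mathcal M_{1,n})$ vanishes unless $i=n\ge3$. For $i=n\ge3$ it has dimension $(n-1)!/2$, and the classes $\mathfrak t_G$ form a basis of its dual. As a representation of $S_n$ it is $\operatorname{Ind}_{D_n}^{S_n}\chi$. Here the dihedral group $D_n$ is embedded by its action on the vertices of an $n$-gon, and $\chi$ is the sign of its action on the edges.*

We use one standard result: Deligne's spectral sequence [De, §3.2], in the form it takes for moduli of curves [GK, §6]. See also [PW, §2.3] for its Poincaré dual. For a stable weighted graph $\Gamma$, put $\overline{\mathcal M}_\Gamma=\prod_v\overline{\mathcal M}_{w(v),\operatorname{val}(v)}$, and let $\det\Gamma$ be the top exterior power of $\mathbb Q^{E(\Gamma)}$.

> The Leray spectral sequence of $j\colon\mathcal M_{g,n}\hookrightarrow\overline{\mathcal M}_{g,n}$ has
> $$E_2^{p,q}=H^p(\overline{\mathcal M}_{g,n},R^qj_*\mathbb Q)=\bigoplus_{|E(\Gamma)|=q}\big(H^p(\overline{\mathcal M}_\Gamma)\otimes\det\Gamma\big)_{\operatorname{Aut}\Gamma}.$$
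> Its differential $d_2$ is the alternating sum of the Gysin maps associated with edge contractions. Moreover, $E_3^{p,q}=E_\infty^{p,q}=\operatorname{Gr}^W_{p+2q}H^{p+q}(\mathcal M_{g,n})$.

*Proof of Corollary D.* Take $g=1$, and consider the line $p+2q=2n$. There $H^p(\overline{\mathcal M}_\Gamma)$ is the top cohomology of a compact connected complex orbifold, so it is $\mathbb Q$. This line is therefore the complex with terms $\bigoplus_{|E(\Gamma)|=q}(\det\Gamma)_{\operatorname{Aut}\Gamma}$, whose differential is the alternating sum of edge contractions.

For $q\geq1$, the rational homology of the pair $(\sigma(\Gamma)/\operatorname{Aut}\Gamma,\ \partial\sigma(\Gamma)/\operatorname{Aut}\Gamma)$ is $(\det\Gamma)_{\operatorname{Aut}\Gamma}$, concentrated in degree $q-1$. So this complex is also the augmented chain complex of $X$ obtained by filtering by the number of edges. We get the usual $S_n$-equivariant isomorphism
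$$\operatorname{Gr}^W_{2n}H^{2n-q}(\mathcal M_{1,n})\cong\widetilde H_{q-1}(X).\tag{3}$$
The vanishing and the dimension now follow from Theorem B.

Let $n\ge3$. Since $\dim X=n-1$, the group $H_{n-1}(X)$ is the group of top-dimensional cycles. By Theorem A, the equivariant map
$$H_{n-1}(X)\longrightarrow H_{n-1}(X,R)=\bigoplus_{n\text{-gons }G}\det G\tag{4}$$
is an isomorphism. It reads off the coefficients of the $n$-gons in a cycle. The group $S_n$ permutes the labelled $n$-gons transitively with stabilizer $D_n$, and $D_n$ acts on $\det G$ by $\chi$. This identifies the representation.

Finally, for $q=n$, the isomorphism (3) is induced by the edge map
$$H^n(\mathcal M_{1,n})\to H^0(\overline{\mathcal M}_{1,n},R^nj_*\mathbb Q),$$
whose kernel is $W_{2n-1}$. This map restricts a class $\alpha$ to the complement of the boundary in a small neighbourhood of each point. At the point given by an $n$-gon $G$, that complement retracts onto the torus defining $\mathfrak t_G$. So the coefficient of $G$ is $\pm\langle\alpha,\mathfrak t_G\rangle$. By (4), these functionals form a basis of the dual of $\operatorname{Gr}^W_{2n}H^n(\mathcal M_{1,n})$. ∎
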